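\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\V{\mathcal V}
\def\ep{\epsilon}
\def\um{\overline m}
\def\one{\mathbf 1}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Mixing, proximal models with few invariant measures]{Mixing, proximal topological models with few invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B05, 37A15}
\keywords{topological model, mixing, proximal, minimal point, Jewett--Krieger theorem}

\begin{abstract}
We prove that every free ergodic action of a countably infinite group has two fully supported models which are topologically mixing of all orders. One is non-minimal, has dense minimal points, and carries all its other ergodic measures on minimal sets. The other is proximal and has exactly two ergodic measures. Freeness can be relaxed to a condition on stabilizers which, for faithful actions, is also necessary. The main step is a Jewett--Krieger theorem modulo one fixed point, valid for all countable groups. The Jewett--Krieger theorem itself is shown to fail for the free group on two generators.
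\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite group with identity $e$. A \emph{measurable system} $(X,\mu,G)$ is a measure preserving action of $G$ on a Lebesgue probability space, and a \emph{topological system} $(Y,G)$ is an action by homeomorphisms of a compact metrizable space. A \emph{model} of $(X,\mu,G)$ is a topological system with an invariant measure $\rho$ such that $(Y,\rho,G)$ is isomorphic to $(X,\mu,G)$. It is \emph{fully supported} if $\supp\rho=Y$.

\medskip

Jewett \cite{J} and Krieger \cite{Kr} proved that ergodic $\Z$-systems have strictly ergodic models, and Lehrer \cite{Le} made these models topologically mixing in the non-periodic case. The Jewett--Krieger theorem holds for free ergodic actions of amenable groups, by work of Rosenthal, Frej--Huczek \cite{FH} and Weiss \cite{W24}. Free actions of arbitrary countable groups have minimal models \cite{W12,Z,E,HZ}, but these constructions do not restrict the other invariant measures.

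Non-minimal models were studied by Lian, Shao and Ye \cite{LSY}. They showed that a non-periodic ergodic $\Z$-system has two fully supported, topologically \emph{weakly} mixing models: a non-minimal one with dense minimal points, and one whose only minimal point is a fixed point. We strengthen both parts of their theorem in three ways. Weak mixing becomes strong mixing of all orders, the other invariant measures are controlled, and $\Z$ becomes any countably infinite group. The hypothesis we need is
\begin{equation}\tag{$*$}
\mu\{x: gx\ne x\text{ for all }g\in K\}>0\quad\text{for every finite }K\subset G\setminus\{e\}.
\end{equation}
Free actions satisfy $(*)$. For an ergodic $\Z$-system, $(*)$ is equivalent to non-periodicity.

\begin{thm}\label{main}
An ergodic system $(X,\mu,G)$ satisfying $(*)$ has two fully supported models on the Cantor set, both topologically mixing of all orders, with the following properties.
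\begin{enumerate}
\item The first is non-minimal and has a dense set of minimal points. Every ergodic measure other than the copy of $\mu$ is carried by a minimal set. If $G$ is residually finite, one can arrange that the periodic points are dense and that all these other measures are carried by finite orbits.
\item The second has a fixed point as its only minimal point, and so is proximal. It has exactly two ergodic measures: the copy of $\mu$ and the Dirac mass at the fixed point.
\end{enumerate}
Conversely, a faithful system with a fully supported model that is mixing of all orders satisfies $(*)$.
\end{thm}

For example, every non-periodic ergodic transformation is isomorphic to the \emph{only} non-atomic ergodic measure of some mixing homeomorphism with dense periodic points. It is also isomorphic to the only non-atomic ergodic measure of some mixing proximal homeomorphism. The extra measures in Theorem \ref{main} are unavoidable, since a fixed point carries an invariant measure, and so does every minimal set when $G$ is amenable. Our models are subshifts over the Cantor alphabet. We do not address whether a finite alphabet suffices when the entropy is finite.

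\medskip

The main step needs no assumption on stabilizers.

\begin{thm}\label{JK}
Every non-periodic ergodic system $(X,\mu,G)$ has a fully supported model on the Cantor set which has a fixed point as its only minimal point and has exactly two ergodic measures.
\end{thm}

Deleting the fixed point gives a locally compact model with a unique invariant probability measure. One would like a compact one, that is, the Jewett--Krieger theorem for all groups. This is impossible.

\begin{thm}\label{counter}
The free group on two generators has a free ergodic action with no uniquely ergodic model.
\end{thm}

Rokhlin towers are not available for general groups. In Section 3 we erase the regions with bad statistics by solving a minimal cut problem, and then remove the remaining unwanted measures by recording the solution of a nonlinear Poisson equation. The minimal cut argument adapts a standard one for prescribed curvature problems (see e.g.\ \cite{ACC}). The equation is a bounded-flux variant of the filling scheme \cite{CO} and the divisible sandpile \cite{LMPU}. Collapsing the minimal sets to a point is an idea from \cite{LSY}, and painting patterns on sparse markers, used in Sections 4 and 5, is familiar from \cite{LSY,W12,Z}. Section 6 proves the two negative statements. Section 7 sharpens the two applications given in \cite{LSY}.

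\section{Preliminaries}

\subsection{A measurable system}
A system is \emph{free} if each $g\neq e$ moves almost every point, and \emph{faithful} if each $g\ne e$ moves a set of positive measure. An ergodic system is \emph{non-periodic} if it has no atom. An ergodic system with an atom is finite, hence not faithful, so $(*)$ implies non-periodicity. An equivariant measurable map $\Phi$ that is injective on a conull set is an isomorphism between $\mu$ and $\Phi_*\mu$.

\subsection{A topological system}
We write $\M(Y)$ for the set of invariant Borel probability measures on $Y$. A point is \emph{minimal} if it lies in a minimal set, and \emph{periodic} if its orbit is finite. Every minimal subset of a factor is the image of a minimal set. If a fixed point $y_0$ is the only minimal point, then the orbit closure of any pair contains $(y_0,y_0)$, so the system is \emph{proximal}.

The system is \emph{mixing of all orders} if, for all non-empty open sets $U_1,\dots,U_r$, there is a finite $K\subset G$ such that $\bigcap_i g_i^{-1}U_i\ne\emptyset$ whenever $g_ig_j^{-1}\notin K$ for all $i\ne j$. The case $r=2$ is topological strong mixing.

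\subsection{Symbolic representation}
For a compact space $A$, the group acts on $A^G$ by $(gy)(h)=y(hg)$. In particular it acts on subsets of $G$ by $g\cdot V=Vg^{-1}$. Let
$$\Omega=(\{0,1\}^{\N})^G,$$
with a compatible metric $\dist$. We call $y_j(h)$ the entry of $y\in\Omega$ in \emph{row} $j$ at \emph{site} $h$. A \emph{subshift} is a non-empty closed invariant set. The zero point is denoted by $0$, and its Dirac mass by $\delta_0$. The set of sites where $y$ has a non-zero entry is $\supp y$; thus $\supp(g^{-1}y)=(\supp y)g$. For $V\subset G$, the point $\one_Vy$ agrees with $y$ on $V$ and vanishes elsewhere. The symbol $\vee$ denotes the entrywise maximum.

The \emph{coding} by sets $E_1,E_2,\ldots\subset X$ is the equivariant map $\Phi:X\to\Omega$ with $\Phi(x)_j(h)=\one_{E_j}(hx)$.

\subsection{Perimeter and upper mean}
Enumerate $G=\{g_1,g_2,\dots\}$. Fix a probability vector $w$ on $G$ and a constant $c_0>0$ with
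\begin{equation}\label{w}
w(g)=w(g^{-1}),\qquad w(g_n)\ge c_0n^{-3/2}.
\end{equation}
For a measurable system and $\varphi\in L^1(\mu)$ put
$$\Per(\varphi)=\frac12\sum_g w(g)\int|\varphi(x)-\varphi(gx)|\,d\mu(x).$$
For a measurable set $A$ put
$$\Per(A)=\Per(\one_A)=\sum_gw(g)\,\mu\{x\in A:gx\notin A\}.$$
The functional $\Per$ is convex and $L^1$-continuous, and $\Per(A^c)=\Per(A)$. The corresponding pointwise statements give
\begin{gather}
\Per(A\cup B)+\Per(A\cap B)\le \Per(A)+\Per(B),\label{submod}\\
\Per(\varphi)=\int_0^\infty \Per(\{\varphi>t\})\,dt\qquad(\varphi\ge0).\label{coarea}
\end{gather}

The \emph{upper mean} $\um(f)$ of $f\in L^\infty(\mu)$ is the infimum of the real numbers $a$ for which there is $M\ge0$ with
\begin{equation}\label{hall}
\int_Af\,d\mu\le a\mu(A)+M\Per(A)\quad\text{for all measurable }A.
\end{equation}
It is monotone and subadditive. It satisfies $\um(f+c)=\um(f)+c$ for constants $c$, $\um(cf)=c\,\um(f)$ for $c\geq 0$, and $\int f\,d\mu\le\um(f)\le\operatorname{ess\,sup}f$. In particular it is continuous in the supremum norm. Also $\um(f\circ g)=\um(f)$, because $\mu(A\triangle gA)\le2\Per(A)/w(g)$.

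\section{A Jewett--Krieger theorem modulo a fixed point}

In this section $(X,\mu,G)$ is non-periodic and ergodic. We first construct a coding with the desired upper means, and then convert this into a statement about invariant measures.

Call $U\subset X$ \emph{$\eta$-tight} if
$$\Per(A\cup U)\le \Per(A)+\eta\,\mu(U\setminus A)\quad\text{for all measurable }A.$$
The useful feature of this notion is that infinite unions cost nothing.

\begin{lem}\label{tight}
A countable union of $\eta$-tight sets is $\eta$-tight. If $U$ is $\eta$-tight, then for all measurable $A$ and all $h\in G$,
$$\Per(A\setminus U)\le \Per(A)+\eta\mu(A),\qquad \um(\one_{U\triangle h^{-1}U})\le 2\eta/w(h).$$
\end{lem}

\begin{proof}
If $U$ and $U'$ are $\eta$-tight, then
$$\Per(A\cup U\cup U')\le \Per(A)+\eta\mu(U\setminus A)+\eta\mu(U'\setminus(A\cup U)).$$
So finite unions are $\eta$-tight, and countable unions are too by continuity. The first inequality is the definition applied to $A^c$.

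The definition applied to $U\setminus A$ gives $\Per(U)\le \Per(U\setminus A)+\eta\mu(A)$. If $x\in U\setminus A$ and $gx\notin U\setminus A$, then $gx\notin U$ or $gx\in A$. Hence
$$\Per(U\setminus A)\le \Per(U)-\sum_gw(g)\,\mu\{x\in U\cap A:gx\notin U\}+\Per(A^c).$$
Together these give
$$w(h)\,\mu\big(A\cap(U\setminus h^{-1}U)\big)\le\eta\mu(A)+\Per(A),$$
so $\um(\one_{U\setminus h^{-1}U})\le\eta/w(h)$. The set $h^{-1}U\setminus U$ is a translate of $U\setminus hU$, so it obeys the same bound.
\end{proof}

\begin{lem}\label{cut}
Let $f\in L^\infty(\mu)$ with $\int f\,d\mu<0$, and let $\ep,\eta>0$. There are $M>0$ and an $\eta$-tight set $B$ such that $\mu(B)<\ep$ and
$$\int_{A\setminus B}f\,d\mu\le M\Per(A)\quad\text{for all measurable }A.$$
\end{lem}

\begin{proof}
For $M>0$ consider $I(\varphi)=\int f\varphi\,d\mu-M\Per(\varphi)$ on the weakly compact set $\{0\le\varphi\le1\}\subset L^2(\mu)$. It is concave and norm continuous, so it attains its maximum. By \eqref{coarea}, $I(\varphi)=\int_0^1I(\one_{\{\varphi>t\}})\,dt$. Hence the maximum is attained at the indicator of a set $B=B_M$.

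Comparing $B$ with $A\cup B$ gives
$$\int_{A\setminus B}f\,d\mu\le M\big(\Per(A\cup B)-\Per(B)\big)\le M\Per(A).$$
Comparing $B$ with $A\cap B$ and using \eqref{submod} gives
$$\Per(A\cup B)-\Per(A)\le \Per(B)-\Per(A\cap B)\le\frac{\|f\|_\infty}M\,\mu(B\setminus A).$$
So $B_M$ is $\eta$-tight for large $M$.

Comparing $B$ with $\emptyset$ gives $\int_{B_M}f\,d\mu\ge0$ and $\Per(B_M)\le\|f\|_\infty/M$. Since $\Per$ is weakly lower semicontinuous, any weak limit of $\one_{B_M}$ as $M\to\infty$ is invariant. By ergodicity it is a constant $c\ge0$, and $c\int f\,d\mu\ge0$ forces $c=0$. Thus $\mu(B_M)\to0$.
\end{proof}

\begin{prop}\label{erase}
Let $E_1,E_2,\ldots$ be measurable sets and $\ep>0$. There are sets $D_1\subset D_2\subset\cdots$ with $\mu(D_j)>1-2^{1-j}\ep$ such that the coding $\Phi$ by the sets $E_j\cap D_j$ satisfies
\begin{equation}\label{segment}
\um(F\circ\Phi)\le\max\Big\{F(0),\int F\circ\Phi\,d\mu\Big\}\quad\text{for all }F\in C(\Omega).
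\end{equation}
\end{prop}

\begin{proof}
Let $F_1,F_2,\dots$ list the locally constant, rational valued functions on $\Omega$ that vanish at $0$, each infinitely often. Put $\eta_1=1$.

\medskip
\noindent\textbf{Step $k$:} Suppose $B_1,\dots,B_{k-1}$ and $\eta_k$ are defined. Let $\Phi_k$ be the coding by the sets $E_j\setminus\bigcup_{j\le i<k}B_i$, $j\in\N$. Put
$$c_k=\int F_k\circ\Phi_k\,d\mu+\frac1k,\qquad f_k=F_k\circ\Phi_k-c_k.$$
Apply Lemma \ref{cut} to $f_k$, $2^{-k}\ep$ and $\eta_k$ to get $M_k$ and $B_k$. Put $\eta_{k+1}=\min\{\eta_k/2,\,1/(kM_k)\}$.

\medskip
\noindent\textbf{Properties of $\Phi$:} Let $U_k=\bigcup_{i\ge k}B_i$ and $D_k=X\setminus U_k$. These sets have the required measures, and $U_k$ is $\eta_k$-tight by Lemma \ref{tight}. Since $A\cap D_k=(A\setminus U_{k+1})\setminus B_k$, we have
$$\int_{A\cap D_k}f_k\,d\mu\le M_k\Per(A\setminus U_{k+1})\le M_k\Per(A)+\frac1k\mu(A).$$
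Hence $\um(\one_{D_k}f_k)\le1/k$.

Fix $F$ in the list. It depends only on the first $J$ rows at a finite set $W$ of sites. Take $k\ge J$ with $F_k=F$. For $j\le J$,
$$E_j\cap D_j=\Big(E_j\setminus\bigcup_{j\le i<k}B_i\Big)\cap D_k.$$
Put $N_k=\bigcup_{h\in W}(U_k\triangle h^{-1}U_k)$. If $x\notin N_k$, then $Wx\cup\{x\}$ lies entirely in $D_k$ or entirely in $U_k$. In both cases $F(\Phi x)=\one_{D_k}(x)F(\Phi_kx)$. Therefore
$$F\circ\Phi\le\one_{D_k}f_k+\max\{0,c_k\}+2\|F\|_\infty\one_{N_k},$$
and Lemma \ref{tight} gives
$$\um(F\circ\Phi)\le\frac1k+\max\{0,c_k\}+4\|F\|_\infty\eta_k\sum_{h\in W}\frac1{w(h)}.$$
Let $k\to\infty$ with $F_k=F$. Then $c_k\to\int F\circ\Phi\,d\mu$, because $\mu(U_k)\to0$. This proves \eqref{segment} for $F$. The general case follows by uniform approximation and adding constants.
\end{proof}

When $G$ is not amenable, an invariant measure on a model need not be bounded by the upper mean. The next proposition removes the measures that are not, and does so without creating new ones over the given measure.

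\begin{prop}\label{ext}
Let $(Y,G)$ be a topological system and $\rho\in\M(Y)$, and compute $\um$ in $(Y,\rho,G)$. There are a topological system $Y'$ and a continuous equivariant map $\pi:Y'\to Y$ such that:
\begin{enumerate}
\item[(a)] $\int F\circ\pi\,d\nu\le\um(F)$ for all $\nu\in\M(Y')$ and $F\in C(Y)$;
\item[(b)] exactly one $\rho'\in\M(Y')$ projects to $\rho$, and $\pi$ is an isomorphism between $\rho'$ and $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta(t)=t/(1+|t|)$, with $\theta(\infty)=1$. This function is odd, strictly increasing and $1$-Lipschitz, and $t\theta(t)\ge|t|-1$.

\medskip
\noindent\textbf{Step 1: An equation.} Fix a continuous $F\ge0$ and $b>\um(F)$. Choose $a<b$ and $M$ as in \eqref{hall}. By \eqref{coarea},
\begin{equation}\label{hall2}
\int F\varphi\,d\rho\le a\int\varphi\,d\rho+M\Per(\varphi)\quad\text{for bounded }\varphi\ge0.
\end{equation}
We solve $Lu=F$, where
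$$Lu(y)=b\,\theta(u(y))+M\sum_gw(g)\,\theta\big(u(y)-u(gy)\big).$$
If $u\le u'$, then $Lu'-Lu\le(b+M)(u'-u)$. So the map $u\mapsto u+(F-Lu)/(b+M)$ preserves order. Its iterates $u_n$, starting from $u_0=0$, are bounded functions, and $u_1\ge u_0$. Hence they increase, which means that $Lu_n\le F$.

The symmetry of $w$ and the invariance of $\rho$ give
\begin{align*}
\int u_nLu_n\,d\rho&=b\int u_n\theta(u_n)\,d\rho\\
&\quad+\frac M2\sum_gw(g)\int(u_n-u_n\circ g)\,\theta(u_n-u_n\circ g)\,d\rho\\
&\ge b\int u_n\,d\rho+M\Per(u_n)-b-\frac M2.
\end{align*}
The left side is at most $\int Fu_n\,d\rho$, so \eqref{hall2} yields $(b-a)\int u_n\,d\rho\le b+M/2$. Thus $u=\lim u_n$ is finite on an invariant conull set. There $Lu=F$, since $u_{n+1}-u_n\to0$.

\medskip
\noindent\textbf{Step 2: The construction of $Y'$.} Let $F$ run over a countable dense subset of the non-negative continuous functions, and let $b$ run over the rationals above $\um(F)$. For each pair consider
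$$v^0=\theta\circ u,\qquad \psi^0_g=\theta\circ(u-u\circ g)\quad(g\in G).$$
All these functions together form a measurable map $\lambda:Y\to[-1,1]^{\N}$. Let $\rho'$ be the image of $\rho$ under the equivariant map $y\mapsto(y,(\lambda(hy))_{h\in G})$. Let $Y'=\supp\rho'\subset Y\times([-1,1]^\N)^G$, and let $\pi$ be the first projection. Clearly $\pi$ is an isomorphism between $\rho'$ and $\rho$.

Fix a pair $(F,b)$. The coordinates at $e$ corresponding to $v^0$ and $\psi_g^0$ are continuous functions $v$ and $\psi_g$ on $Y'$. Put $\hat u=\theta^{-1}\circ v:Y'\to[0,\infty]$. The following relations hold $\rho'$-almost everywhere:
\begin{gather}
bv+M\sum_gw(g)\psi_g=F\circ\pi,\qquad \psi_{g^{-1}}(gz)=-\psi_g(z),\label{cons}\\
\psi_g(z)=\theta\big(\hat u(z)-\hat u(gz)\big)\quad\text{whenever }\hat u(gz)<\infty.\label{grad}
\end{gather}
Each is an identity between continuous functions on an open set, so they hold everywhere on $Y'$.

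If $\nu\in\M(Y')$, then $\sum_gw(g)\int\psi_g\,d\nu=0$ by antisymmetry. Hence $\int F\circ\pi\,d\nu=b\int v\,d\nu\le b$. Varying $(F,b)$ and adding constants proves (a).

\medskip
\noindent\textbf{Step 3: Uniqueness.} Let $\nu\in\M(Y')$ project to $\rho$. Regard $u,v^0,\psi^0_g$ as functions on $Y'$ via $\pi$; they are defined $\nu$-almost everywhere. The differences $\chi_g=\psi_g-\psi_g^0$ are antisymmetric as in \eqref{cons}, and
\begin{equation}\label{diff}
b(v-v^0)+M\sum_gw(g)\chi_g=0.
\end{equation}
Integrate \eqref{diff} over $A=\{v>v^0\}=\{\hat u>u\}$. The terms with $z\in A$ and $gz\in A$ cancel by antisymmetry. If $z\in A$ and $gz\notin A$, then $\hat u(z)>u(z)$ and $\hat u(gz)\le u(gz)<\infty$, so $\chi_g(z)\ge0$ by \eqref{grad}. Hence $\int_A(v-v^0)\,d\nu\le0$, and $\nu(A)=0$.

Integrating \eqref{diff} over all of $Y'$ gives $\int(v-v^0)\,d\nu=0$. So $v=v^0$ almost everywhere, and then $\psi_g=\psi_g^0$ by \eqref{grad}. This holds for every pair $(F,b)$. Thus $\nu$ is carried by the graph that defines $\rho'$, and $\nu=\rho'$.
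\end{proof}

\begin{proof}[Proof of Theorem \ref{JK}]
We construct the model as a subshift of $\Omega$ whose fixed point is $0$.

\medskip
\noindent\textbf{Step 1: A coding.} There are sets $C$ of arbitrarily small measure with $KC=X$ for some finite $K$. Indeed, take $C'$ of small positive measure and a finite $K\ni e$ with $\mu(KC')$ close to $1$, and put $C=C'\cup(X\setminus KC')$.

Let $W_n$ be finite sets increasing to $G$. Choose $C_n$ and finite $K_n$ with $K_nC_n=X$ and $\mu(W_nC_n)<2^{-n-1}$. Put $E_1=X\setminus\bigcup_{n\geq1}W_nC_n$, so that $\mu(E_1)>1/2$. Let $E_2,E_3,\dots$ list a countable family separating the points of $X$, each member infinitely often.

Let $\Phi$ be given by Proposition \ref{erase} with $\ep=1/2$, and put $\rho=\Phi_*\mu$. Almost every point lies in $D_j$ for all large $j$, so $\Phi$ is an isomorphism. Also $\mu(E_1\cap D_1)>0$.

Every $y\in\Phi(X)$ has a translate $k^{-1}y$, $k\in K_n$, whose first row vanishes on $W_n$. This is a closed condition, so it holds on $\supp\rho$. Hence every orbit closure in $\supp\rho$ contains a point with zero first row. So the first row vanishes on every minimal subset of $\supp\rho$.

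\medskip
\noindent\textbf{Step 2: An extension.} Apply Proposition \ref{ext} to $(\supp\rho,\rho)$. Let $O$ be the set of $z\in Y'$ such that the first row of $\pi z$ is not identically zero. It is open and invariant, it meets no minimal set, and $\rho'(O)=1$ by ergodicity.

Let $\nu\in\M(Y')$. By \eqref{segment}, Proposition \ref{ext}(a) and the Hahn--Banach theorem, $\pi_*\nu$ is a convex combination of $\rho$ and $\delta_0$. If $\nu(O)=1$, then $\pi_*\nu=\rho$, and so $\nu=\rho'$. Thus $\rho'$ is the only invariant probability measure on $O$.

\medskip
\noindent\textbf{Step 3: Collapsing $Y'\setminus O$.} Choose a base $O_1,O_2,\dots$ of $O$ with $\overline{O_j}\subset O$ and $\rho'(\partial O_j)=0$. Let $\Psi:Y'\to\Omega$ be the coding by these sets; it is injective on $O$. Let $\widehat Y\subset Y'\times\Omega$ be the support of $(\mathrm{id},\Psi)_*\rho'$. Its projection to $\Omega$ is $Y=\supp\Psi_*\rho'$. For $(z,y)\in\widehat Y$ we have
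$$hz\in O_j\ \Rightarrow\ y_j(h)=1,\qquad hz\notin\overline{O_j}\ \Rightarrow\ y_j(h)=0.$$
So $y\ne0$ exactly when $z\in O$, and in that case $y$ determines $z$. This defines an equivariant map $p:Y\setminus\{0\}\to O$. It is continuous, because $\widehat Y$ is compact. Moreover $y=\Psi(p(y))$ whenever the orbit of $p(y)$ avoids every $\partial O_j$.

If $\nu\in\M(Y)$ and $\nu(\{0\})=0$, then $p_*\nu=\rho'$ by Step 2, and hence $\nu=\Psi_*\rho'$. A minimal subset of $Y$ is the image of a minimal subset of $\widehat Y$. The latter projects into $Y'\setminus O$, so the former is $\{0\}$. Finally, $Y$ supports a non-atomic measure, so it has no isolated points and is a Cantor set.
\end{proof}

\section{Proof of Theorem \ref{main}-(1)}

To obtain mixing we cut out finite pieces of points and place them far apart. The boundaries of the pieces must not create invariant measures, so we first choose their shapes.

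\begin{lem}\label{shapes}
There is a subshift $\V\subset\{0,1\}^G$, viewed as a family of subsets of $G$, such that:
\begin{enumerate}
\item[(a)] $\V$ is closed under intersections;
\item[(b)] every finite set is contained in a finite member of $\V$;
\item[(c)] every measure in $\M(\V)$ is carried by $\{\emptyset,G\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\V$ will be closed, it suffices to check (a) for two sets. For (c) it suffices to show that
\begin{equation}\label{noedge}
\nu\{V:e\in V,\ g\notin V\}=0\quad\text{for all }\nu\in\M(\V),\ g\in G.
\end{equation}

\medskip
\noindent\textbf{Case 1: $G$ is amenable.} For finite $A\subset G$ put
$$p(A)=\sum_gw(g)\,|\{h\in A:gh\notin A\}|.$$
This function is invariant under right translations and satisfies the analogue of \eqref{submod}. Let
$$\V=\{V\subset G: p(A\cap V)\le p(A)\text{ for all finite }A\}.$$
This family is closed and invariant, and it satisfies (a).

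If $|A|=n$ and $h\in A$, then at least $n$ of the points $g_1h,\dots,g_{2n}h$ lie outside $A$. So $p(A)\ge c_0(2n)^{-3/2}n^2$ by \eqref{w}, which tends to infinity with $n$. Given a finite $W$, a minimizing sequence for $p$ among the finite supersets of $W$ therefore has bounded cardinality. By Fatou's lemma, a pointwise limit $V$ of a subsequence is a finite minimizer. For finite $A$ we get
$$p(A\cap V)\le p(A)+p(V)-p(A\cup V)\le p(A).$$
So $V\in\V$, which proves (b).

For $V\in\V$ and finite $A$ we have $\sum_gw(g)|\{h\in A\cap V:gh\notin V\}|\le p(A)$. Integrating against $\nu\in\M(\V)$ gives
$$\sum_gw(g)\,\nu\{V:e\in V,\ g\notin V\}\le p(A)/|A|.$$
The right side tends to $0$ along a F\o lner sequence, so \eqref{noedge} holds.

\medskip
\noindent\textbf{Case 2: $G$ is not amenable.} Put $Qf(h)=\sum_gw(g)f(gh)$. By Kesten's criterion \cite{K2}, $Q$ has norm $r<1$ on $\ell^2(G)$. Let $c>0$ satisfy $c^2=(1-r)/2$.

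For $V\subset G$, let $f_V$ be the increasing limit of $f_0=\one_V$, $f_{n+1}=\max\{\one_V,Qf_n\}$. It is the least function $f:G\to[0,1]$ with $f=1$ on $V$ and $Qf\le f$. Let
$$\V=\{V\subset G: f_V\le1-c\text{ on }G\setminus V\}.$$
This family is invariant. It is closed because $V\mapsto f_V(h)$ is lower semicontinuous. It satisfies (a) because $f_V$ increases with $V$.

For $\nu\in\M(\V)$, the integral $\int f_V(g)\,d\nu(V)$ does not depend on $g$. So $Qf_V(e)=f_V(e)$ almost surely. But if $e\in V$ and $g\notin V$, then $Qf_V(e)\le1-cw(g)<f_V(e)$. This proves \eqref{noedge}.

For finite $V$ put
$$\capa(V)=\min\{\langle f-Qf,f\rangle: f\in\ell^2(G),\ f=1\text{ on }V\}\ge(1-r)|V|.$$
The minimizer $f$ is unique, and $Qf=f$ off $V$. It takes values in $[0,1]$, since truncation does not increase
$$\langle f-Qf,f\rangle=\frac12\sum_{g,h}w(g)\big(f(h)-f(gh)\big)^2.$$
Hence $f\ge f_V$. If $V\notin\V$, there is thus $h\notin V$ with $f(h)>1-c$. Raising $f(h)$ to $1$ shows that $\capa(V\cup\{h\})\le\capa(V)+c^2$.

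Start with a finite $W$ and add such points one at a time. After $n$ steps we have $(1-r)n\le\capa(W)+nc^2$. So the process stops, at a finite member of $\V$ containing $W$.
\end{proof}

Fix such a family $\V$; by (b) it contains $G$. Call a subshift $Z\subset\Omega$ \emph{stable} if $0\in Z$ and $\one_Vy\in Z$ for all $V\in\V$ and $y\in Z$. For any subshift $Z\ni0$, the set
$$Z^\flat=\{\one_Vy:V\in\V,\ y\in Z\}$$
is the smallest stable subshift containing $Z$.

\begin{lem}\label{flat}
We have $\M(Z^\flat)=\M(Z)$. If $\{0\}$ is the only minimal subset of $Z$, then the same is true of $Z^\flat$.
\end{lem}

\begin{proof}
Let $H(z)\in\V$ be the intersection of the members of $\V$ containing $\supp z$. The map $H$ is equivariant. It is Borel, because $\{z:h\notin H(z)\}$ is a projection of a compact set. By Lemma \ref{shapes}(c), $H(z)\in\{\emptyset,G\}$ almost surely for every $\nu\in\M(Z^\flat)$. Write $z=\one_Vy$, so that $H(z)\subset V$. If $H(z)=G$ then $z=y$, and if $H(z)=\emptyset$ then $z=0$. Thus $\nu(Z)=1$.

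The second statement holds because $Z^\flat$ is a factor of $\V\times Z$, whose minimal subsets lie in $\V\times\{0\}$.
\end{proof}

Let $Z$ be stable, let $W\ni e$ be finite, and let $J\in\N$. Define $Z[W,J]$ to be the set of $y\in\Omega$ which, on each block $\{1,\dots,J\}\times Wg$, agree with some point of $Z$. This is a stable subshift. It decreases to $Z$ as $W\uparrow G$ and $J\to\infty$. The definition gives the following \emph{gluing rule}.

\begin{quote}
Suppose we are given points of $Z[W,J]$ such that each block $\{1,\dots,J\}\times Wg$ contains non-zero entries of at most one of them. Then their entrywise maximum lies in $Z[W,J]$.
\end{quote}

Note that if some $Wk$ meets both $Sg$ and $Sg'$, then $g'g^{-1}\in S^{-1}WW^{-1}S$. We say that a subshift \emph{has spare rows} if all but finitely many even rows vanish identically on it.

\begin{lem}\label{paint}
Let $\Sigma=Z[W,J_0]$ with $Z$ stable, and let $U\subset\Omega$ be a clopen set meeting $\Sigma$.
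\begin{enumerate}
\item[(a)] Let $Y\subset\Sigma$ be a subshift with spare rows whose only minimal subset is $\{0\}$. Let $\rho\in\M(Y)$ be non-atomic, have support $Y$ and satisfy $(*)$. For every $\ep>0$ there is a continuous equivariant injection $\Pi:Y\to\Sigma$ such that $\Pi(Y)$ has spare rows and
$$\Pi(0)=0,\qquad\Pi_*\rho(U)>0,\qquad\int\dist(\Pi y,y)\,d\rho<\ep.$$
\item[(b)] For every $n$ there is a minimal subshift $\Lambda\subset\Sigma$ meeting $U$ such that $\nu\{y:e\in\supp y\}\le1/n$ for all $\nu\in\M(\Lambda)$. If $G$ is residually finite, $\Lambda$ can be a finite orbit.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $J\ge J_0$ and a finite $S\in\V$ containing $e$ such that $U$ depends only on the block $\{1,\dots,J\}\times S$. For (a), take $J$ so large that the even rows beyond $J$ vanish on $Y$. Take a point of $U\cap\Sigma$ and replace its entries outside this block by zeros. The resulting point $u$ lies in $U\cap\Sigma$, because $\Sigma$ is stable and does not constrain the rows beyond $J_0$.

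\medskip
(a) Put $L=S^{-1}WW^{-1}S$. Let $O$ be the set of $y\in Y$ vanishing on $\{1,\dots,J\}\times WW^{-1}S$. This is a clopen neighborhood of $0$, so every orbit in $Y$ meets it. Hence $Y=KO$ for some finite $K$.

By $(*)$, some non-zero point of $Y$ is moved by every element of $\bigcup_{k\in K}k(L\setminus\{e\})k^{-1}$. Write it as $ky'$ with $k\in K$ and $y'\in O$. Then $y'\ne0$ is moved by every element of $L\setminus\{e\}$. Hence there are clopen sets $C\subset O\setminus\{0\}$ of arbitrarily small positive measure with
$$gC\cap C=\emptyset\quad\text{for all }g\in L\setminus\{e\}.$$

Define $\Pi y$ by forming
$$y\vee\bigvee_{g:\,gy\in C}g^{-1}u$$
and then writing $\one_C(hy)$ in row $2J$ at each site $h$. This map is continuous and equivariant, it fixes $0$, and its image has spare rows.

If $gy\in C$, then the first $J$ rows of $y$ vanish on every $Wk$ that meets $Sg$. If also $g'y\in C$ with $g'\ne g$, then $g'g^{-1}\notin L$, so no $Wk$ meets both $Sg$ and $Sg'$. The gluing rule gives $\Pi y\in\Sigma$.

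Row $2J$ records where the copies of $u$ were placed, and they were placed on zeros. So $\Pi$ is injective. For $y\in C$, the point $\Pi y$ agrees with $u$ on $\{1,\dots,J\}\times S$. Hence $\Pi_*\rho(U)\ge\rho(C)>0$. Finally, $\Pi y$ and $y$ agree at the site $h$ unless $hy\in SC$. This gives the last inequality when $\rho(C)$ is small.

\medskip
(b) Choose a finite $W'\supset W$ with $|W'|\ge n|S|$, and put $L'=S^{-1}W'W'^{-1}S$. Call $C\subset G$ \emph{separated} if $g'g^{-1}\notin L'$ for all distinct $g,g'\in C$. The maximal separated sets are the separated sets with $L'C=G$, so they form a subshift of $\{0,1\}^G$. Let $\mathcal C$ be a minimal subshift of it. If $G$ is residually finite, let $\mathcal C$ consist instead of the right cosets of a finite index subgroup that meets $L'$ only in $e$.

Let $\Lambda$ be the image of $\mathcal C$ under the continuous equivariant map $C\mapsto\bigvee_{g\in C}g^{-1}u$. It is minimal, and it lies in $\Sigma$ by the gluing rule. It meets $U$ because some $C\in\mathcal C$ contains $e$. Each $y\in\Lambda$ has $|W'\cap\supp y|\le|S|$, and integrating this gives the bound on $\nu$.
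\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(1)]
By Theorem \ref{JK} we may assume that $X$ is a subshift of $\Omega$ with $\supp\mu=X$, that $\{0\}$ is its only minimal subset, and that $\mu$ and $\delta_0$ are its only ergodic measures. Moving row $j$ to row $2j-1$, we may also assume that $X$ has spare rows.

Let $U_1,U_2,\dots$ be the clopen subsets of $\Omega$. Metrize the probability measures on $\Omega$ by the norm $\sum_i2^{-i}|\nu(U_i)-\nu'(U_i)|$. The equivariant measurable maps $X\to\Omega$, modulo null sets, form a complete metric space under
$$d(\Phi,\Phi')=\int\dist(\Phi x,\Phi'x)\,d\mu.$$

We construct continuous equivariant injections $\Phi_n:X\to\Omega$ fixing $0$, minimal subshifts $\Lambda_n$, stable subshifts $\Sigma_n=Z_n[W_n,J_n]$ and numbers $r_n>0$. The subshift $Y_n=\Phi_n(X)$ will have spare rows, and
$$Y_n\cup\Lambda_1\cup\dots\cup\Lambda_n\subset\Sigma_n\subset\Sigma_{n-1}.$$
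Write $\mu_n=(\Phi_n)_*\mu$. Start with the inclusion $\Phi_0$, with $\Sigma_0=\Omega[\{e\},1]=\Omega$ and with $r_0=1$.

\medskip
\noindent\textbf{Step $n$:} If $U_n$ misses $\Sigma_{n-1}$, put $\Phi_n=\Phi_{n-1}$ and $\Lambda_n=\{0\}$. Otherwise apply Lemma \ref{paint} to $\Sigma_{n-1}$, $U_n$ and $(Y_{n-1},\mu_{n-1})$. Part (a) gives a map $\Phi_n=\Pi\circ\Phi_{n-1}$ into $\Sigma_{n-1}$ with
$$\mu_n(U_n)>0,\qquad d(\Phi_n,\Phi_{n-1})\le r_{n-1}/2.$$
Part (b), with the integer $n$, gives $\Lambda_n\subset\Sigma_{n-1}$ meeting $U_n$. We take $\Lambda_n$ finite if $G$ is residually finite.

Now put
$$\Gamma_n=\{y\in\Sigma_{n-1}:|\supp y|\le n\},\qquad Z_n=(Y_n\cup\Lambda_1\cup\dots\cup\Lambda_n\cup\Gamma_n)^\flat.$$
Then $Z_n\subset\Sigma_{n-1}$. Since $G$ is infinite, the subshift $\Gamma_n$ has $\delta_0$ as its only invariant measure and $\{0\}$ as its only minimal subset. So Lemma \ref{flat} gives
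\begin{equation}\label{MZ}
\M(Z_n)=\operatorname{conv}\big(\{\mu_n,\delta_0\}\cup\M(\Lambda_1)\cup\dots\cup\M(\Lambda_n)\big).
\end{equation}
By compactness we can choose $W_n\supset W_{n-1}$ and $J_n\ge J_{n-1}$ so large that $\Sigma_n=Z_n[W_n,J_n]$ satisfies
\begin{equation}\label{near}
\text{every measure in }\M(\Sigma_n)\text{ is within }1/n\text{ of }\M(Z_n).
\end{equation}
The inclusion $Z_n\subset\Sigma_{n-1}$ and the choice of $W_n,J_n$ give $\Sigma_n\subset\Sigma_{n-1}$.

Finally, non-empty closed subsets of the Cantor set are retracts, so there is a continuous $R_n:\Omega\to X$ with $R_n\circ\Phi_n=\mathrm{id}$. Choose $r_n\le r_{n-1}/2$ so small that $d(\Phi,\Phi_n)\le r_n$ implies
\begin{equation}\label{open}
\int\dist(R_n\Phi x,x)\,d\mu<\frac1n,\qquad\text{and}\qquad\Phi_*\mu(U_n)>0\ \text{ if }\mu_n(U_n)>0.
\end{equation}

\medskip
\noindent\textbf{The limit is a fully supported model.} The maps $\Phi_n$ converge to some $\Phi$, and $d(\Phi,\Phi_n)\le r_n$ for all $n$. Put $\mu_\infty=\Phi_*\mu=\lim\mu_n$ and $\Sigma=\bigcap_n\Sigma_n$. The subshift $\Sigma$ is stable, carries $\mu_\infty$, and contains every $\Lambda_n$.

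By \eqref{open}, $R_n\circ\Phi$ tends to the identity in measure. So $\Phi$ is injective on a conull set. If $U_n$ meets $\Sigma$, then it meets $\Sigma_{n-1}$, and so $\mu_\infty(U_n)>0$. Thus $(\Sigma,\mu_\infty)$ is a fully supported model. It is a Cantor set, since $\mu_\infty$ is non-atomic.

\medskip
\noindent\textbf{Mixing.} Let $O_1,\dots,O_r$ be non-empty open subsets of $\Sigma$. Pick $y^i\in O_i$. Pick a non-empty finite $S\in\V$ such that, for each $i$, every point of $\Sigma$ agreeing with $y^i$ on $S$ lies in $O_i$. Put $s=r|S|$.

Suppose that $h_ih_j^{-1}\notin S^{-1}W_sW_s^{-1}S$ for all $i\ne j$, and let
$$y=\bigvee_{i=1}^r h_i^{-1}(\one_Sy^i).$$
Stability and the gluing rule give $y\in\Sigma_s$. Since $|\supp y|\le s$, induction on $n>s$ gives $y\in\Gamma_n\subset\Sigma_n$. Hence $y\in\Sigma$. Each $h_iy$ agrees with $y^i$ on $S$, so $y\in\bigcap_ih_i^{-1}O_i$. Thus $\Sigma$ is mixing of all orders.

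\medskip
\noindent\textbf{Invariant measures.} By Lemma \ref{paint}(b), the sets $\M(\Lambda_n)$ converge uniformly to $\delta_0$. So
$$\mathcal K=\{\mu_\infty,\delta_0\}\cup\bigcup_n\M(\Lambda_n)$$
is a compact subset of $\M(\Sigma)$. By \eqref{MZ}, \eqref{near} and $\mu_n\to\mu_\infty$, its closed convex hull is $\M(\Sigma)$. Milman's theorem \cite[Section 1]{P} says that if a compact convex set is the closed convex hull of a compact set, then the latter contains all its extreme points. Hence every ergodic measure on $\Sigma$ is $\mu_\infty$, is $\delta_0$, or is carried by some $\Lambda_n$.

\medskip
\noindent\textbf{Minimal points.} If $U_n$ meets $\Sigma$, then it meets $\Lambda_n$. So $\bigcup_n\Lambda_n$ is dense in $\Sigma$. The system is not minimal, since it is infinite and contains the fixed point $0$.
\end{proof}

\section{Proof of Theorem \ref{main}-(2)}

We repeat the construction of Section 4 with two changes.

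First, take $\Lambda_n=\{0\}$ for every $n$. By Lemma \ref{flat}, $\{0\}$ is then the only minimal subset of $Z_n$. Let $B_n$ be the open ball of radius $1/n$ around $0$. Every orbit in $Z_n$ meets $B_n$, so $Z_n$ is contained in the open set $GB_n$.

Second, choose $W_n$ and $J_n$ so large that, in addition to \eqref{near}, we have $\Sigma_n\subset GB_n$. This is possible because the compact sets $Z_n[W,J]$ decrease to $Z_n$.

The fact that $\Lambda_n$ meets $U_n$ was used only for the density of minimal points. So $(\Sigma,\mu_\infty)$ is again a fully supported model on the Cantor set which is mixing of all orders. Now $\mathcal K=\{\mu_\infty,\delta_0\}$, so these are the only ergodic measures. Every orbit in $\Sigma$ meets every $B_n$, so $0$ is the only minimal point. \qed

\section{Sharpness}

\begin{proof}[Proof of the converse in Theorem \ref{main}]
Let $Y$ be a fully supported model of a faithful system, and suppose that it is mixing of all orders. If $(*)$ fails, then finitely many of the closed sets $\{y:gy=y\}$, $g\ne e$, cover $Y$. So some $g\ne e$ fixes a non-empty open set $U$ pointwise.

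Suppose that $g$ has pairwise distinct conjugates $h_ngh_n^{-1}$, $n\in\N$. Then $h_n$, $h_ng$ and $h_ngh_n^{-1}$ leave every finite set. By faithfulness $Y$ has two disjoint non-empty open sets $V,V'$. Apply mixing to the elements $e,h_n,h_ng$ for large $n$. We get $y\in U$ with $h_ny\in V$ and $h_ngy\in V'$. This contradicts $gy=y$.

So $g$ has finitely many conjugates, and its centralizer is infinite. By mixing, the sets $hU$ with $h$ in the centralizer have dense union. Each of them is fixed pointwise by $g$. Hence $g$ acts trivially, contrary to faithfulness.
\end{proof}

The next example joins a sequence of pieces with a uniform spectral gap by rarely used links. Schmidt \cite{S} used this device to construct a strongly ergodic action without spectral gap.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $G$ be free on $a,b$. For a real function $f$ on a $G$-space put $q(f)=\frac12f\cdot(f\circ a+f\circ b)$. Let $(B,\beta)$ be the Bernoulli shift on $\{0,1\}^G$ with equal weights. Its Koopman representation on the mean zero functions is a multiple of the regular representation. There the operator $\frac14(a+a^{-1}+b+b^{-1})$ has norm $\sqrt3/2$ by \cite{K1}. Therefore
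\begin{equation}\label{gap}
\int q(f)\,d\beta\ge-\frac{\sqrt3}2\quad\text{for all measurable }f:B\to[-1,1].
\end{equation}

\noindent\textbf{Step 1: The action.} Let $0.99=t_0<t_1<\cdots$ tend to $1$. Let $\sigma:[0,1)\to[0,1)$ exchange the two halves of $[0,t_0)$ by translation and fix all other points. For $n\geq1$, let $\tau_n$ be an irrational rotation of $[0,t_n)$ fixing all other points. Choose disjoint sets $S_n\subset B$ of positive measure with $\sum_n\beta(S_n)\le0.01$. Let $\mu$ be the product of $\beta$ and Lebesgue measure on $X=B\times[0,1)$, and define
$$a(x,t)=(ax,\sigma t),\qquad b(x,t)=\begin{cases}(bx,\sigma\tau_nt),&x\in S_n,\\(bx,\sigma t),&x\notin\bigcup_nS_n.\end{cases}$$
This action preserves $\mu$. It is free because it has $B$ as a factor.

Since $a^2(x,t)=(a^2x,t)$ and $a^2$ is ergodic on $B$, an invariant function depends only on $t$. It is then invariant under $\sigma$ and every $\tau_n$, so it is constant. Thus the action is ergodic.

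\medskip
\noindent\textbf{Step 2: The obstruction.} Let $s(x,t)$ equal $1$ and $-1$ for $t$ in the two halves of $[0,t_0)$, and $0$ otherwise. Then $q(s)=-1$ on a set of measure at least $0.98$, so $\int q(s)\,d\mu\le-0.96$.

Suppose that $(Y,\rho)$ is a uniquely ergodic model, and identify it with $X$ modulo null sets. Approximating $s$ in $L^2$, we find a continuous $f:Y\to[-1,1]$ with $\int q(f)\,d\rho<-0.9$.

Let $\rho_n$ be the normalized restriction of $\mu$ to $B\times[t_n,1)$, viewed as a measure on $Y$. On this set $a(x,t)=(ax,t)$. Also $b(x,t)=(bx,t)$, except on a subset of $\rho_n$-measure at most $\ep_n=\sum_{j>n}\beta(S_j)$, and $\ep_n\to0$. So every weak$^*$ limit of $(\rho_n)$ is invariant, and hence $\rho_n\to\rho$.

On the other hand, \eqref{gap} applied to each function $f(\cdot,t)$ gives
$$\int q(f)\,d\rho_n\ge-\frac{\sqrt3}2-\ep_n.$$
Since $q(f)$ is continuous, we get $\int q(f)\,d\rho\ge-\sqrt3/2>-0.9$, a contradiction.
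\end{proof}

\section{Applications}

Lian, Shao and Ye \cite{LSY} deduced from their theorem that some weakly mixing proximal $\Z$-system induces a system with dense minimal points on its space of probability measures. Their argument now gives more.

\begin{thm}
Every countably infinite residually finite group has a proximal action, mixing of all orders and with exactly two ergodic measures, whose induced action on the space of probability measures has dense periodic points.
\end{thm}

\begin{proof}
Let $H_n$ be decreasing normal subgroups of finite index with trivial intersection. The action on $\varprojlim G/H_n$ with Haar measure is free and ergodic. Let $(Y,\rho)$ be its model from Theorem \ref{main}-(2).

If a probability density $f$ is measurable with respect to the factor $G/H_n$, then $H_n$ fixes the measure $f\rho$. By martingale convergence, such measures are norm dense among the probability measures absolutely continuous with respect to $\rho$. The latter are weak$^*$ dense, because $\rho$ has full support.
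\end{proof}

The second application in \cite{LSY} produces proximal topological K-systems. We can prescribe their entropy as well. We use \cite[Theorem 3.4]{HY}: a $\Z$-system with a fully supported invariant K-measure is a topological K-system.

\begin{thm}
If $G$ is amenable, the topological entropy of the model in Theorem \ref{main}-(2) equals the entropy of $\mu$. In particular, for every $h\in(0,\infty]$ there is a proximal topological K-system of entropy $h$ which is mixing of all orders and has exactly two ergodic measures.
\end{thm}

\begin{proof}
The first statement follows from the variational principle, since $\delta_0$ has entropy zero. For the second, take the model of a Bernoulli $\Z$-shift of entropy $h$.
\end{proof}

\end{document}
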